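\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\dd}{\textup{d}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\Ms}{M_{\overline{\sigma}}}
\newcommand{\gs}{g_{\overline{\sigma}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\title[Dehn filling and the maximum principle]{Einstein metrics on generalized Dehn fillings \\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anderson and Bamler that all sufficiently long Dehn fillings of a hyperbolic manifold with torus cusps carry Einstein metrics.
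The required length depends only on the dimension and on a volume bound.
The linearized equation is estimated directly, using a scalar maximum principle with an explicit barrier.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a simple proof that generalized Dehn filling produces solutions of the Einstein equation $\Ric_g = -(n-1)g$.
We begin with the manifolds in question.

Let $(M_{hyp}, g_{hyp})$ be a complete hyperbolic manifold of finite volume and dimension $n \geq 3$ whose cusps $N_1, \ldots, N_p$ have torus cross-sections.
We normalize the cusps so that along the flat tori $T_k = \partial N_k$ the injectivity radius of $M_{hyp}$ equals the Margulis constant $\mu_n$.
Pick a simple closed geodesic $\sigma_k$ of each $T_k$, call its length $\ell_k$ and put $\ell_{\min} = \min_k \ell_k$.
The \emph{Dehn filling} $\Ms$ is the closed manifold obtained by replacing each $N_k$ with a solid torus $D^2 \times T^{n-2}$ whose meridian is $\sigma_k$.

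\begin{Theorem}[{\cite[Theorem 1.1]{Bam}}] \label{Thm:main}
For all $n \geq 3$ and $V < \infty$ there is an $\ell_0 = \ell_0(n,V)$ with the following property.
If $\vol M_{hyp} < V$ and $\ell_{\min} > \ell_0$, then $\Ms$ admits a metric $\gs$ with $\Ric_{\gs} = -(n-1) \gs$.

These metrics can be chosen so that, for basepoints outside the cusps, $(\Ms, \gs)$ tends to $(M_{hyp}, g_{hyp})$ in the pointed Gromov-Hausdorff topology as $\ell_{\min} \to \infty$.
\end{Theorem}

For $n=3$ the metric $\gs$ is hyperbolic, and one recovers Thurston's theorem on closed Dehn fillings (\cite{Thu}) with a bound that depends only on the volume.

As in earlier proofs, we put the \emph{black-hole metric} on the solid tori, interpolate with $g_{hyp}$, and perturb the result.
This strategy is due to Tian (unpublished, for $n=3$ and one cusp) and Anderson (\cite{And}).
The error of the interpolation is controlled by $\ell_{\min}$ only.
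So the difficulty is to invert the linearized Einstein operator $L$ with bounds that hold however long the other $\sigma_k$ are.

This was achieved by Bamler (\cite{Bam}).
To our knowledge his is the only complete proof for $n \geq 4$; see also the survey \cite{LeB}.
He estimates $L^{-1}$ by two successive arguments by contradiction, which lead to five limits: one on a finite volume manifold, one on the black hole and three on the cusp.
The limit on the black hole is excluded by changing the gauge and integrating the linearized Einstein equations for invariant tensors.

We take no limits, and we do not solve the linearized equations on the black hole.
Instead we use two observations.
The main one is that every torus invariant symmetric bilinear form $h$ on the black hole satisfies the scalar inequality
\begin{equation} \label{eq:intro}
 - \triangle |h| - (n-1)(n-2)\, r^{1-n} |h| \leq |Lh|,
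\end{equation}
where $r \geq 1$ is the radial coordinate.
The operator on the left has an explicit supersolution which lies between $1$ and $3n^2+2$ on a solid torus of any size.
So the maximum principle bounds $h$ in terms of $Lh$ and the boundary values of $h$.
The second observation is that the curvature of the glued metric is close to $-1$ in $L^1$, although for $n \geq 4$ it is not close pointwise.
Hence Koiso's Bochner formula (\cite{Koi}) can be applied on $\Ms$ itself, and it bounds those boundary values.

Several ingredients come from earlier work, and we reprove them in the form needed here.
The glued metric is Anderson's, and the gauge is that of \cite{Biq} and \cite{And}.
From \cite{Bam} we take the averaging over tori, the shape of the weight function, the ordinary differential equations on the cusp, and the important idea that the \emph{trivial Einstein variations} of the cusp hardly contribute to the nonlinear terms.
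We use this idea only on balls of fixed size, so no function space needs to be built around these variations.
In dimension $3$, Hamenst\"adt and J\"ackel (\cite{HJ}) also combine integral estimates with a study of the averaged tensor in the collapsed part; they obtain a filling theorem which does not require a volume bound if the cusps are sparse.
Passing from a system to a scalar inequality by Kato's inequality is a standard device, but we have not found (\ref{eq:intro}) in the literature.
The kernel of $L$ on black holes is studied by other methods in \cite{CDK}.
Elementary arguments of Biquard on the black hole, which we have not seen, are mentioned in \cite{Bam}.

Sections \ref{sec:prel} to \ref{sec:norms} set up the equation, the glued metric and the norms.
In section \ref{sec:fixed} we deduce Theorem \ref{Thm:main} from an estimate for $L^{-1}$, which is proved in section \ref{sec:linear}.
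The two computations with invariant tensors on which it rests are carried out in sections \ref{sec:cusp} and \ref{sec:BH}.

\section{Preliminaries} \label{sec:prel}
Constants denoted by $C$, and those implicit in $O(\cdot)$, depend only on $n$ and $V$.
We call such constants \emph{uniform.}
Apart from the two facts in subsection \ref{subsec:hyp}, we rely only on standard curvature identities (see \cite{Bes}), Bishop-Gromov volume comparison and basic elliptic theory.

\subsection{Hyperbolic manifolds} \label{subsec:hyp}
By the thick-thin decomposition (\cite[section 4.5]{Thu2}), the components of $\{ \inj < \mu_n \} \subset M_{hyp}$ are $\pi_1$-injective, and each is a cusp or a \emph{Margulis tube.}
A Margulis tube is determined by a loxodromic isometry $\gamma$.
It is the quotient by $\langle \gamma \rangle$ of the set of points of $\IH^n$ which some nontrivial power of $\gamma$ moves by less than $2\mu_n$.
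If $n = 3$ and $\gamma$ preserves orientation, it is a distance tube around a closed geodesic.

By Wang's theorem (\cite{Wan}), for $n \geq 4$ there are only finitely many isometry classes of complete hyperbolic $n$-manifolds of volume less than $V$.
We only need the consequence that $\inj \geq C^{-1}$ on $M_{hyp} \setminus \bigcup_k N_k$ if $n \geq 4$.

\subsection{The Einstein operator}
Let $g$ be a metric and $h$ a symmetric bilinear form.
Write $\DIV_g h = - \sum_i (\nabla_{e_i} h)(e_i, \cdot)$, let $\DIV_g^*$ be the formal adjoint and let $\beta_g h = \DIV_g h + \frac12 \dd \tr_g h$.
Put
\[ \Phi_g(h) = 2 \big( \Ric_{g+h} + (n-1)(g+h) + \DIV^*_{g+h} \beta_g h \big). \]
With $E = \Ric_g + (n-1) g$ we have $\Phi_g(0) = 2E$, and the derivative of $\Phi_g$ at $0$ is (see \cite[Theorem 1.174]{Bes})
\[ L_g h = \nabla^* \nabla h - 2 \Ro h + E \circ h + h \circ E. \]
Here $\Ro$ is the usual action of the curvature tensor, with $\Ro g = \Ric_g$.
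In constant curvature $-1$ it is $\Ro h = h - (\tr h) g$.
Our Laplacian on functions is $\triangle = - \nabla^* \nabla$.

\begin{Lemma} \label{Lem:gauge}
Let $g' = g+h$ be a smooth metric on a closed manifold with $\Ric_{g'} < 0$.
If $\Phi_g(h) = 0$, then $\Ric_{g'} = -(n-1) g'$.
\end{Lemma}
\begin{proof}
Let $\omega = \beta_g h$.
The operator $\beta_{g'}$ annihilates $g'$ and $\Ric_{g'}$.
So, with respect to $g'$, we have $0 = 2 \beta_{g'} \DIV_{g'}^* \omega = \nabla^* \nabla \omega - \Ric_{g'}(\omega)$.
Integrating against $\omega$ gives $\omega = 0$.
\end{proof}

Let $Z$ be the curvature tensor of $g$ minus the algebraic curvature tensor of constant curvature $-1$.

\begin{Lemma}[Koiso's estimate] \label{Lem:Koiso}
On a closed manifold,
\[ (n-2) \int |h|^2 \leq \int \langle L_g h, h \rangle + C \int |Z| \, |h|^2. \]
\end{Lemma}
\begin{proof}
Integrating by parts and commuting derivatives, we get
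\[ 0 \leq \int \tfrac12 \sum_{i,j,k} (\nabla_i h_{jk} - \nabla_j h_{ik})^2 + |\DIV h|^2 = \int |\nabla h|^2 + \langle \Ric \circ h - \Ro h, h \rangle. \]
Thus $\int \langle L_g h, h \rangle \geq \int \langle 2 E \circ h - \Ric \circ h - \Ro h, h \rangle$.
The last integrand equals $(n-2)|h|^2 + (\tr h)^2 + O(|Z| \, |h|^2)$.
\end{proof}

\subsection{The cusp and the black hole} \label{subsec:models}
For a function $a = a(r) < 1$ consider the metric
\begin{equation} \label{eq:ga}
 g_a = F^{-1} \dd r^2 + F \dd x_2^2 + r^2 (\dd x_3^2 + \ldots + \dd x_n^2), \qquad F = r^2 (1-a).
\end{equation}
Its volume element $r^{n-2} \dd r \, \dd x$ does not depend on $a$.
Let $e_1, \ldots, e_n$ be the orthonormal frame obtained by normalizing $\partial_r, \partial_2, \ldots, \partial_n$.
The curvature operator is diagonal in the basis $e_i \wedge e_j$, with sectional curvatures
\begin{equation} \label{eq:K}
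 K_{12} = - \frac{F''}2, \qquad K_{1i} = K_{2i} = - \frac{F'}{2r}, \qquad K_{ij} = - \frac{F}{r^2} \qquad (i, j \geq 3).
\end{equation}

We call $h$ \emph{invariant} if it is preserved by the translations in $x = (x_2, \ldots, x_n)$.
Its matrix $H$ in our frame then depends only on $r$.
For $i \geq 2$ let $J_i$ be the skew matrix with $J_i e_1 = e_i$, $J_i e_i = - e_1$ and $J_i e_j = 0$ otherwise.
The frame is parallel along $e_1$, and $\nabla_{e_i} e_j = \kappa_i J_i e_j$ for $i \geq 2$, where $\kappa_2 = F' / (2\sqrt{F})$ and $\kappa_3 = \ldots = \kappa_n = \sqrt{1-a}$.
So for invariant $h$
\begin{equation} \label{eq:nabla}
 \nabla_{e_1} h = e_1(H), \qquad \nabla_{e_i} h = \kappa_i [J_i, H] \quad (i \geq 2).
\end{equation}

The choice $a = 0$ gives the hyperbolic \emph{cusp metric} $g_0$.
A \emph{trivial Einstein variation} is a form $u = r^2 \sum_{i,j \geq 2} u_{ij} \dd x_i \dd x_j$ with $(u_{ij})$ constant, symmetric and traceless.
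By (\ref{eq:nabla}) it satisfies $\beta_{g_0} u = 0$.
If $u$ is small, a linear change of $x$ turns $g_0 + u$ into $g_0$.
Hence
\begin{equation} \label{eq:trivial}
 \Phi_{g_0}(u) = 0 \qquad \text{for all small trivial Einstein variations $u$.}
\end{equation}

The choice $a = r^{1-n}$ on $r > 1$ gives the \emph{black-hole metric} $g_{BH}$.
By (\ref{eq:K}) it satisfies $\Ric = -(n-1) g_{BH}$.
Here $F(1) = 0$ and $F'(1) = n-1$.
So if $x_2$ is given the period $\frac{4\pi}{n-1}$ and the $x_2$-circles are collapsed at $r=1$, then $g_{BH}$ and $r$ extend smoothly to $\IR^2 \times \IR^{n-2}$.
For $n=3$ this is $\IH^3$, and $r$ is the hyperbolic cosine of the distance to a geodesic.

Let $\Lambda \subset \IR^{n-1}$ be a lattice in which $(\frac{4\pi}{n-1}, 0, \ldots, 0)$ is a primitive vector.
The quotient of $\{ r \leq R \}$ by $\Lambda$ is a smooth solid torus $D^2 \times T^{n-2}$ whose meridians are the $x_2$-circles.
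We call it a \emph{tube of size $R$.}
The flat torus $G = \IR^{n-1} / \Lambda$ acts on it by isometries.
Since $\sqrt F \leq r$ and $|F'| \leq Cr$, the Killing field $X = \sum_i \xi_i \partial_i$ associated with $\xi \in \IR^{n-1}$ satisfies
\begin{equation} \label{eq:Killing}
 |X| + |\nabla X| \leq C |\xi| \, r.
\end{equation}

\section{The approximate solution} \label{sec:constr}
Set $R_k = \frac{n-1}{8\pi} \ell_k$.
We assume from now on that all $R_k \geq 2$.
After scaling and rotating the coordinates, $N_k$ is $(0, 2R_k] \times \IR^{n-1} / \Lambda_k$ with the metric $g_0$, and $\sigma_k$ corresponds to the primitive vector $(\frac{4\pi}{n-1}, 0, \ldots, 0) \in \Lambda_k$.
Fix a smooth $\chi : \IR \to [0,1]$ which equals $1$ on $(-\infty, 1]$ and $0$ on $[\frac32, \infty)$.
Discard the part $\{ r < 1 \}$ of $N_k$, collapse the $x_2$-circles at $r = 1$, and replace $g_0$ by $g_a$ with
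\[ a = \chi(r / R_k) \, r^{1-n}. \]
This yields a smooth metric $g$ on $M = \Ms$.

By the \emph{tubes of $M$} we mean the sets $\{ r \leq R_k \}$ in the filled cusps, with the following addition if $n=3$.
In this case each orientable Margulis tube has the form $\{ r < 2R \}$ in black-hole coordinates.
If $R \geq 2$, we count $\{ r \leq R \}$ as a tube of $M$ as well.
After the next lemma, the case $n=3$ needs no further attention.

\begin{Lemma} \label{Lem:geometry}
The metric $g$ has the following properties.
\begin{enumerate}[(a)]
\item The curvature and each of its covariant derivatives are uniformly bounded, and $\vol M < V$.
\item $E$ is supported in the regions $\{ R_k \leq r \leq 2R_k \}$, and $|E| + |\nabla E| \leq C \ell_{\min}^{1-n}$.
\item $\int_M |Z| \leq C \ell_{\min}^{-1}$.
\item For each tube of $M$, of size $R$, we have $\diam G \leq C / R$.
\item $\vol B_1(y) \geq C^{-1}$ for all $y$ outside the tubes of $M$.
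\end{enumerate}
\end{Lemma}
\begin{proof}
On the part $\{ r \geq 2 \}$ of a filled cusp or of a tube, (\ref{eq:ga}) gives
\begin{equation} \label{eq:close}
 |\nabla^j (g - g_0)| \leq C_j \, r^{1-n} \qquad (j \geq 0).
\end{equation}
On $\{ r \leq 2 \}$ we have $g = g_{BH}$, and the volume element has not been changed.
This proves (a) and (b).
It also shows that $|Z| \leq C r^{1-n}$ on the filled cusps, while $Z = 0$ elsewhere.
The integral of $r^{1-n}$ over the $k$-th filled cusp is $(n-1) (2R_k)^{1-n} \log (2R_k) \vol N_k$.
Summing over $k$ gives (c).

For (d), consider the flat torus $\{ r = 2R \}$.
Its volume is at most $n$ times that of the cusp or Margulis tube which it bounds, so it is less than $nV$.
A noncontractible loop in it is either essential in $M_{hyp}$, and so of length at least $2\mu_n$, or homotopic to a multiple of the meridian of a Margulis tube, and so longer than $2\pi$.
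Packing disjoint balls along a minimizing geodesic now bounds the diameter of this torus, and (d) follows.

For (e), by volume comparison it is enough to find, at uniformly bounded distance from $y$, a point of $M_{hyp} \setminus \bigcup_k N_k$ where $M_{hyp}$ has $\inj \geq C^{-1}$.
By subsection \ref{subsec:hyp} and the choice of the tubes, this is clear unless $n=3$ and $y$ lies in a nonorientable Margulis tube.
In that case let $l$ be the length of the core.
Then $\gamma^2$ is a pure translation, which moves each point by at most $2lr$.
So if $l < \mu_3$, the Margulis tube contains the region $\{ r < \mu_3 / l \}$, whose volume is $\pi l (\mu_3^2 / l^2 - 1)$.
As this is less than $V$, we get $\inj(y) \geq l/2 \geq C^{-1}$.
\end{proof}

\section{Norms on $\Ms$} \label{sec:norms}
Put $L = L_g$, $\Phi = \Phi_g$ and $\alpha = \frac12$.
By Lemma \ref{Lem:geometry}(a) there is a uniform $\zeta \in (0, \frac12)$ such that for all $y \in M$, on the ball of radius $2\zeta$ in $T_yM$, the metric $\exp_y^* g$ is uniformly equivalent to the Euclidean one and has uniformly bounded derivatives.
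Let $\Vert h \Vert_{m, \alpha; y}$ be the $C^{m,\alpha}$-norm of $\exp_y^* h$ on the ball of radius $\zeta$, and let $\Vert h \Vert_{m, \alpha} = \sup_y \Vert h \Vert_{m, \alpha; y}$.
The interior Schauder estimate in these charts gives, regardless of the injectivity radius,
\begin{equation} \label{eq:Schauder}
 \Vert h \Vert_{2, \alpha; y} \leq C \sup_{y' \in B_1(y)} \big( \Vert L h \Vert_{0, \alpha; y'} + |h|(y') \big).
\end{equation}

We need one weighted norm.
On a tube of $M$ of size $R$ let
\begin{equation} \label{eq:W}
 W = r^{-q} + (r/R)^{1/2}, \qquad q = n - \tfrac32,
\end{equation}
and let $W = 1$ outside the tubes.
Set
\[ \Vert f \Vert_* = \sup_{y \in M} W(y)^{-1} \Vert f \Vert_{0, \alpha; y}. \]
Note that $W \leq 2$, and that $r^{1-n} + r/R \leq W$ on the tubes.

A point $y$ of a tube is called a \emph{neck point} if $20 \leq r(y) \leq R/20$.
Since $|\nabla \log r| \leq 1$, the ball $B_2(y)$ then lies in $\{ 2 \leq r \leq R \}$, and $W \leq C W(y)$ on this ball.
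At all other points of $M$ we have $W \geq C^{-1}$.
In particular, by Lemma \ref{Lem:geometry}(b),
\begin{equation} \label{eq:error}
 \Vert \Phi(0) \Vert_* \leq C \ell_{\min}^{1-n}.
\end{equation}

\section{Application of the contraction principle} \label{sec:fixed}
All we need to know about $L$ is contained in the following statement, whose proof occupies the rest of the paper.

\begin{Proposition} \label{Prop:linear}
If $\ell_{\min}$ exceeds a uniform constant, then $L : C^{2,\alpha} \to C^{0,\alpha}$ is invertible, and every $h \in C^{2,\alpha}$ satisfies:
\begin{enumerate}[(a)]
\item $\Vert h \Vert_{2,\alpha} \leq C \Vert L h \Vert_*$.
\item For each neck point $y$ there is a trivial Einstein variation $u$ such that $\Vert h - u \Vert_{2, \alpha; y} \leq C W(y) \Vert L h \Vert_*$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We look for a fixed point of
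\[ \Psi(f) = f - \Phi(L^{-1} f) \]
in the ball $\{ \Vert f \Vert_* \leq \varepsilon \} \subset C^{0,\alpha}$, where $\varepsilon > 0$ is a small uniform constant.
We claim that on this ball
\begin{equation} \label{eq:contraction}
 \Vert \dd \Psi_f (f') \Vert_* \leq C \Vert f \Vert_* \Vert f' \Vert_*.
\end{equation}

Put $h = L^{-1} f$ and $h' = L^{-1} f'$.
Then $\dd \Psi_f(f') = Q(g,h) h'$, where $Q(g,h) = (\dd \Phi_g)_0 - (\dd \Phi_g)_h$.
Fix $y \in M$ and take all norms in the chart at $y$.
There $\Phi_g(h)$ is a fixed smooth function of the $2$-jets of $g$ and $h$.
So the operator $Q(g,h) : C^{2,\alpha} \to C^{0,\alpha}$ depends smoothly on $(g,h) \in C^{2,\alpha} \times C^{2,\alpha}$.
Its derivatives are bounded as long as $g$ is bounded and uniformly positive and $h$ is small.
Since $Q(\,\cdot\,, 0) = 0$, we get $\Vert Q(g,h) \Vert \leq C \Vert h \Vert \leq C \Vert f \Vert_*$.
If $y$ is not a neck point, then $W(y) \geq C^{-1}$, and therefore
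\begin{equation} \label{eq:local}
 \Vert Q(g,h) h' \Vert_{0, \alpha; y} \leq C W(y) \Vert f \Vert_* \Vert f' \Vert_*.
\end{equation}

If $y$ is a neck point, choose $u$ and $u'$ for $h$ and $h'$ as in Proposition \ref{Prop:linear}(b).
Then $\Vert u \Vert \leq C \Vert f \Vert_*$ and $\Vert u' \Vert \leq C \Vert f' \Vert_*$.
Differentiating (\ref{eq:trivial}) gives $Q(g_0, u) u' = 0$, so
\[ Q(g,h) h' = Q(g,h) (h' - u') + \big( Q(g,h) - Q(g_0, u) \big) u'. \]
We have $\Vert h' - u' \Vert \leq C W(y) \Vert f' \Vert_*$.
Using $Q(\,\cdot\,, 0) = 0$ again, together with (\ref{eq:close}), we also have
\[ \Vert Q(g,h) - Q(g_0,u) \Vert \leq C \Vert h - u \Vert + C \Vert g - g_0 \Vert \, \Vert u \Vert \leq C W(y) \Vert f \Vert_*. \]
So (\ref{eq:local}) holds in this case too, and (\ref{eq:contraction}) is proved.

Now fix $\varepsilon$ so that $\Psi$ is $\frac12$-Lipschitz on the ball.
By (\ref{eq:error}), $\Psi$ maps the ball into itself once $\ell_{\min}$ exceeds a uniform constant.
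Its fixed point $f$ satisfies $\Vert f \Vert_* \leq 2 \Vert \Phi(0) \Vert_*$.
Thus $h = L^{-1} f$ satisfies
\[ \Phi(h) = 0, \qquad \Vert h \Vert_{2,\alpha} \leq C \ell_{\min}^{1-n}. \]
For small $h$ this equation is elliptic, so $h$ is smooth.
For large $\ell_{\min}$ the metric $\gs = g + h$ has negative Ricci curvature by Lemma \ref{Lem:geometry}(b), so it is Einstein by Lemma \ref{Lem:gauge}.

Finally, fix $D > 0$.
On the $D$-neighborhood of $M_{hyp} \setminus \bigcup_k N_k$ in $M_{hyp}$, the coordinate of the $k$-th cusp satisfies $r \geq 2 e^{-D} R_k$.
So for large $\ell_{\min}$ this neighborhood is also a subset of $M$, and by (\ref{eq:close}) we have $|\gs - g_{hyp}| \leq C e^{(n-1)D} \ell_{\min}^{1-n}$ on it.
This implies the pointed convergence.
\end{proof}

\section{Estimates for $L^{-1}$} \label{sec:linear}
Let $h \in C^{2,\alpha}$, and put $f = Lh$ and $S = \Vert h \Vert_{2,\alpha}$.
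On a tube of $M$ of size $R$, let $\bar h$ be the average of $h$ under the isometric action of $G$.
It is invariant, and its $C^2$-norm is at most $CS$.
Moreover,
\begin{equation} \label{eq:average}
 |L \bar h| \leq C \Vert f \Vert_* W \qquad \text{and} \qquad |h - \bar h| \leq C S \, r/R.
\end{equation}
The first bound holds because $L \bar h$ is the average of $f$.
For the second, by Lemma \ref{Lem:geometry}(d) every element of $G$ is the time-one flow of a Killing field $X$ with $|\xi| \leq C/R$, and $|\mathcal{L}_X h| \leq C S \, r/R$ by (\ref{eq:Killing}).

\begin{proof}[Proof of Proposition \ref{Prop:linear}]
Let $\delta \in (0,1)$ be a constant to be chosen below.
Constants $C_\delta$ may depend on $\delta$, but constants $C$ do not.
Let $M_\delta$ be obtained from $M$ by removing the set $\{ r < \delta R \}$ from each tube.

\medskip
$1^\circ \quad$ \emph{The bound on $M_\delta$.}
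By Lemma \ref{Lem:Koiso} and Lemma \ref{Lem:geometry}(a), (c), we have $\Vert h \Vert_{L^2}^2 \leq C \Vert f \Vert_* \Vert h \Vert_{L^2} + C \ell_{\min}^{-1} S^2$, and so
\[ \Vert h \Vert_{L^2} \leq C \big( \Vert f \Vert_* + \ell_{\min}^{-1/2} S \big). \]
Every $y \in M_\delta$ is within distance $C_\delta$ of the complement of the tubes.
So $\vol B_\delta(y) \geq C_\delta^{-1}$ by Lemma \ref{Lem:geometry}(e) and volume comparison.
On $B_\delta(y)$ we have $|h| \geq |h|(y) - C \delta S$.
Hence
\begin{equation} \label{eq:thick}
 \sup_{M_\delta} |h| \leq C \delta S + C_\delta \big( \Vert f \Vert_* + \ell_{\min}^{-1/2} S \big).
\end{equation}

\medskip
$2^\circ \quad$ \emph{Proof of (a).}
The boundary of each tube lies in $M_\delta$.
So (\ref{eq:average}) and the maximum principle of Proposition \ref{Prop:BH} give $|\bar h| \leq C ( \sup_{M_\delta} |h| + \Vert f \Vert_* )$ on the whole tube.
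Outside $M_\delta$ we have $|h - \bar h| \leq C \delta S$ by (\ref{eq:average}).
Together with (\ref{eq:Schauder}) and (\ref{eq:thick}), this yields
\[ S \leq C \big( \Vert f \Vert_* + \sup_M |h| \big) \leq C_\delta \Vert f \Vert_* + \big( C \delta + C_\delta \ell_{\min}^{-1/2} \big) S. \]
Choose $\delta$ so that $C \delta \leq \frac14$, and then require $C_\delta \ell_{\min}^{-1/2} \leq \frac14$.
This proves (a).
In particular $L$ is injective.
It is elliptic and formally self-adjoint on a closed manifold, so it is invertible.

\medskip
$3^\circ \quad$ \emph{Proof of (b).}
We may assume $\Vert f \Vert_* = 1$, so that $S \leq C$.
Let $y$ be a neck point.
By (\ref{eq:close}) and (\ref{eq:average}), on the part $\{ 2 \leq r \leq R \}$ of its tube we have
\[ |L_{g_0} \bar h| \leq |L \bar h| + C r^{1-n} \leq C W. \]
Proposition \ref{Prop:cusp} provides a trivial Einstein variation $u$ with $|u| \leq C$ and $|\bar h - u| \leq C W(y)$ on $B_2(y)$.
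By (\ref{eq:average}) we also have $|h - u| \leq C W(y)$ there.
Since $L_{g_0} u = 0$,
\[ L(h - u) = f - (L - L_{g_0}) u. \]
By (\ref{eq:close}), the right hand side has $\Vert \cdot \Vert_{0,\alpha; y'}$-norm at most $C W(y)$ for all $y' \in B_1(y)$.
Now apply (\ref{eq:Schauder}) to $h - u$.
\end{proof}

\section{Invariant variations of the cusp metric} \label{sec:cusp}
Let $h$ be an invariant form on the cusp with matrix $H$.
In this section a prime denotes the derivative by $t = \log r$.
For $g_0$ we have $e_1 = \partial_t$ and $\kappa_i = 1$.
So by (\ref{eq:nabla}) the matrix of $L_{g_0} h$ is
\[ - H'' - (n-1) H' + AH, \qquad AH = - \sum_{i \geq 2} [J_i, [J_i, H]] - 2H + 2 (\tr H) I. \]
Split $H$ into the entry $H_{11}$, the vector $b = (H_{1i})_{i \geq 2}$ and the block $B = (H_{ij})_{i,j \geq 2}$.
Multiplying out gives
\[ |[J_i, H]|^2 = 8 H_{1i}^2 + 2 (H_{11} - H_{ii})^2 + 2 \sum_{j \neq 1, i} (H_{1j}^2 + H_{ij}^2). \]
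The sum over $i \geq 2$ is $(2n+4) |b|^2 + 2 |B - H_{11} I|^2$.
Therefore
\begin{equation} \label{eq:A}
\begin{split}
 \langle AH, H \rangle &= \sum_{i \geq 2} |[J_i, H]|^2 - 2 |H|^2 + 2 (\tr H)^2 \\
 &= 2(n-1) H_{11}^2 + 2n |b|^2 + 2 (\tr B)^2 \geq 0.
\end{split}
\end{equation}
So the symmetric operator $A$ has eigenvalues $0$, $n$ and $2(n-1)$, and its kernel consists of the matrices of trivial Einstein variations.

\begin{Proposition} \label{Prop:cusp}
Let $h$ be an invariant $C^2$ form on $\{ 2 \leq r \leq R \}$ with $|h| + |\nabla h| \leq 1$ and $|L_{g_0} h| \leq W$, where $W$ is given by (\ref{eq:W}).
Then for each $r_0 \in [2,R]$ there is a trivial Einstein variation $u$ with $|u| \leq 1$ such that $|h - u| \leq C W(r_0)$ wherever $|\log (r/r_0)| \leq 2$.
\end{Proposition}
\begin{proof}
Regard $W$ as a function of $t \in [t_-, t_+] = [\log 2, \log R]$.
It satisfies $W(t_\pm) \geq C^{-1}$ and
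\begin{equation} \label{eq:slow}
 W(\tau) \leq e^{q(t - \tau)} W(t) \quad (\tau \leq t), \qquad W(\tau) \leq e^{(\tau - t)/2} W(t) \quad (\tau \geq t).
\end{equation}
Let $v$ be the component of $H$ along a unit eigenvector of $A$, and write the eigenvalue as $\lambda (\lambda + n - 1)$ with $\lambda \geq 0$.
Then either $\lambda = 0$ or $\lambda \geq 1$.
The function $z = v' - \lambda v$ is bounded by $C$ and satisfies $z' + (\lambda + n-1) z = O(W)$.
Since $q < n-1$, integration from $t_-$ and (\ref{eq:slow}) give
\[ |z(t)| \leq C e^{-(n-1)(t - t_-)} + C \int_{t_-}^t e^{-(n-1)(t - \tau)} W(\tau) \, \dd \tau \leq C W(t). \]
If $\lambda = 0$, this says $|v'| \leq CW$.
If $\lambda \geq 1$, we integrate $v' - \lambda v = z$ from $t_+$ and get
\[ |v(t)| \leq e^{-(t_+ - t)} + C \int_t^{t_+} e^{-(\tau - t)} W(\tau) \, \dd \tau \leq C W(t). \]
So we can take for $u$ the variation whose matrix is the orthogonal projection of $H(r_0)$ to $\ker A$.
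\end{proof}

\section{Invariant variations of the black-hole metric} \label{sec:BH}
We now work on a tube of size $R$, so $a = r^{1-n}$ and $L = \nabla^* \nabla - 2 \Ro$.
It remains to prove the following maximum principle.

\begin{Proposition} \label{Prop:BH}
Let $h$ be an invariant $C^2$ form on a tube of size $R$.
If $|Lh| \leq W$ everywhere and $|h| \leq 1$ on the boundary, then $|h| \leq 3n^2 + 2$ everywhere.
\end{Proposition}

We compare $L$ with the scalar operator
\[ P = - \triangle - (n-1)(n-2) a. \]

\begin{Lemma} \label{Lem:Kato}
If $h$ is invariant, then $P |h| \leq |Lh|$ wherever $h \neq 0$.
\end{Lemma}
\begin{proof}
By continuity we may assume $r > 1$.
By (\ref{eq:K}) the sectional curvatures are $K_{ij} = -(1-a) + a K^1_{ij}$, where
\[ K^1_{12} = \tfrac12 (n-1)(n-4), \quad K^1_{1i} = K^1_{2i} = - \tfrac12 (n-1), \quad K^1_{ij} = 0 \quad (i,j \geq 3) \]
are their values at $r=1$.
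Accordingly, $\Ro H = (1-a) (H - (\tr H) I) + a \Ro^1 H$.
The operator $\Ro^1$ multiplies an off-diagonal entry $H_{ij}$ by $-K^1_{ij}$, and $(\Ro^1 H)_{ii} = \sum_{j \neq i} K^1_{ij} H_{jj}$.
The diagonal matrices are spanned by the following eigenvectors of $\Ro^1$:
\[
\begin{array}{l|l}
 \text{eigenvector} & \text{eigenvalue} \\ \hline
 I & -(n-1) \\
 \diag(1,-1,0, \ldots, 0) & -K^1_{12} \\
 \diag(0,0,c_3, \ldots, c_n), \ \sum_i c_i = 0 & 0 \\
 \diag(n-2, n-2, -2, \ldots, -2) & \frac12 (n-1)(n-2).
\end{array}
\]
As $n \geq 3$, the largest eigenvalue of $\Ro^1$ on all symmetric matrices is $\frac12 (n-1)(n-2)$.

Next, $F' \geq 2r$ and $\sqrt F \leq r$ give $\kappa_2 \geq 1$, so $\kappa_i^2 \geq 1-a$ for all $i \geq 2$.
Thus by (\ref{eq:nabla}) and (\ref{eq:A})
\begin{align*}
 \sum_{i \geq 2} |\nabla_{e_i} h|^2 - 2 \langle \Ro h, h \rangle &\geq (1-a) \langle AH, H \rangle - 2a \langle \Ro^1 H, H \rangle \\
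 &\geq - (n-1)(n-2) a |h|^2.
\end{align*}
Since $|h|$ depends only on $r$, Kato's inequality involves only the radial derivative: $\big| \nabla |h| \big| \leq |\nabla_{e_1} h|$.
We conclude that
\[ \langle Lh, h \rangle = - |h| \triangle |h| - \big| \nabla |h| \big|^2 + |\nabla h|^2 - 2 \langle \Ro h, h \rangle \geq |h| \, P|h|. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:BH}]
For $s \in \IR$ we have
\[ \triangle r^s = r^{2-n} \partial_r \big( r^{n-2} F \, \partial_r r^s \big) = \big( s(s+n-1) - s^2 a \big) r^s. \]
The exponent $q = n - \frac32$ satisfies $q^2 = (n-1)(n-2) + \frac14$, so
\[ P r^{-q} = \big( \tfrac{q}2 + \tfrac{a}4 \big) r^{-q} \geq \tfrac34 r^{-q}. \]
Moreover $\triangle r^{1/2} \geq r^{1/2}$ and $a \leq r^{-q}$, so
\[ P \big( 2 - (r/R)^{1/2} \big) \geq (r/R)^{1/2} - 2n^2 r^{-q}. \]
Hence the smooth function
\[ \varphi = 3n^2 r^{-q} + 2 - (r/R)^{1/2} \]
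satisfies $P \varphi \geq W$ and $1 \leq \varphi \leq 3n^2+2$ on the tube.

Suppose that $m = \max |h| / \varphi > 1$.
This maximum is attained at an interior point, at which $h \neq 0$.
There $m \varphi - |h|$ attains its minimum value $0$, so $P(m \varphi - |h|) \leq 0$.
But Lemma \ref{Lem:Kato} gives $P(m \varphi - |h|) \geq (m-1) W > 0$.
So $|h| \leq \varphi$, as required.
\end{proof}

\end{document}
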